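# Three points on a circle: a short proof of the Polymerakis–Vlachos theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polymerakis and Vlachos proved that a compact oriented surface in a 4-dimensional space form, neither of whose Gauss lifts is vertically harmonic, has at most three Bonnet mates, and at most one if it is a sphere. We give a short proof. It rests on two facts: three points on a circle are not collinear, and a nonconstant meromorphic function on a compact Riemann surface is onto. In a separate supplement we show that both bounds are attained.

## 1. The theorem and its background

Throughout, $M$ is a compact, connected, oriented Riemannian surface, and $Q=\mathbb Q^4_c$ is the complete simply connected 4-dimensional space form of curvature $c$.

Two isometric immersions $f,\tilde f\colon M\to Q$ have *the same mean curvature* if there is a parallel bundle isometry $T\colon N\to\tilde N$ between their normal bundles with $TH=\tilde H$, where $H,\tilde H$ are the mean curvature vectors. They are *congruent* if $\tilde f=\tau\circ f$ for an isometry $\tau$ of $Q$. A *mate* of $f$ is a congruence class, other than that of $f$, of isometric immersions with the same mean curvature as $f$.

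Let $J$ and $J^\perp$ be the rotations by $\pi/2$ in $TM$ and $N$. The *Gauss lifts* of $f$ are the maps
$$G_\pm=\big(f,\;J\oplus(\pm J^\perp)\big)$$
into the twistor bundle $\mathcal Z\subset\mathfrak{so}(TQ)$ of orthogonal complex structures. The metric of $\mathcal Z$ is that of $Q$ on the Levi-Civita horizontal spaces, plus any fixed positive multiple of the standard metric on the fibres. A lift is *vertically harmonic* if its tension field has zero vertical part.

**Theorem A** (Polymerakis–Vlachos [PV, Theorem 2]). *If neither $G_+$ nor $G_-$ is vertically harmonic, then $f$ has at most three mates. If moreover $M$ is homeomorphic to $S^2$, then $f$ has at most one mate.*

For $c=0$ the hypothesis says that neither component of the Gauss map $M\to S^2\times S^2$ is harmonic. This case is [PV, Theorem 1].

### Previous work

The model for Theorem A is the theorem of Lawson and Tribuzy [LT]: a compact oriented surface of nonconstant mean curvature in a 3-dimensional space form has at most one mate there. Bobenko, Hoffmann and Sageman-Furnas [BHS] found tori attaining that bound. Lawson and Tribuzy show that, given three such immersions, the angle between two of the Hopf differentials is harmonic off a finite set. Jensen, Musso and Nicolodi [JMN] use the same angle in their refinement.

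The only proof of Theorem A that I know is that of [PV], which adapts this method in four stages.

1. It constructs angle functions $\theta^\pm$ from principal frames of the curvature ellipse, treating pseudo-umbilic points separately.
2. It differentiates twice to obtain a quadratic equation for $e^{\pm i\theta^\pm}$, and deduces that $\theta^\pm$ is harmonic when there are three roots.
3. It removes the singularities and applies the maximum principle.
4. It counts the classes in a four-part decomposition of the moduli space.

Polymerakis [P] later developed the local theory and removed the hypothesis on the Gauss lifts for spheres. For the general compact bound he refers to [PV].

### What is new

The proof of Lemma 1 below replaces stages 1–3 by plane geometry. It uses no angle function, no differentiation and no harmonic function. Stage 4 is replaced by an injection into a product of two sets, each with at most two elements. Pseudo-umbilic points, zeros of $H$, and the choice and orientation of $T$ need no discussion.

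The splitting of the Hopf differential, the holomorphicity of differences and the use of vanishing in genus zero come from [LT, PV]. The criterion in Lemma 2 is due to Jensen–Rigoli [JR] and Hasegawa [H]. All of these are proved below, and no result of [LT, PV, P] is assumed.

The supplement (§5) is not used in the proof of Theorem A. It proves the following, which to my knowledge is also new.

**Theorem B.** *Both bounds in Theorem A are attained in $\mathbb R^4$, by a torus and by a sphere respectively.*

### Textbook facts used

- The Gauss, Codazzi and Ricci equations.
- The congruence theorem: two isometric immersions $M\to Q$ are congruent if a parallel isometry of their normal bundles carries one second fundamental form to the other [DT, Chapter 1].
- A complex line bundle with connection over a Riemann surface is a holomorphic bundle, with $\bar\partial=\nabla^{0,1}$.
- On $M$, a nonconstant meromorphic function is onto, and a line bundle of negative degree has no nonzero holomorphic section.

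## 2. Three sections

**Lemma 1.** *Let $L$ be a Hermitian holomorphic line bundle over $M$. Let $s_0,s_1,s_2$ be three different smooth sections with*
$$|s_0|=|s_1|=|s_2|,\qquad \bar\partial s_0=\bar\partial s_1=\bar\partial s_2 .$$
*Then they are holomorphic.*

*Proof.* The differences of the sections are holomorphic and not identically zero. So the three values are distinct outside a finite set $F$, and
$$w=\frac{s_2-s_0}{s_1-s_0}$$
is a meromorphic function on $M$. For $p\notin F$ the three values lie on a circle centred at $0\in L_p$. They are therefore not collinear, so $w(p)\notin\mathbb R$. Thus $w$ takes only finitely many real values. It is not onto, so it is a non-real constant.

Let $m\in\mathbb C$ be the centre of the circle through $0,1,w$. For $p\notin F$, the similarity
$$\mathbb C\to L_p,\qquad \zeta\mapsto s_0(p)+\zeta\,\big(s_1(p)-s_0(p)\big)$$
sends $0,1,w$ to $s_0(p),s_1(p),s_2(p)$. It therefore sends the centre $m$ to the centre $0$. Hence $s_0=m(s_0-s_1)$ off $F$, and everywhere by continuity. The right-hand side is holomorphic. ∎

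## 3. Proof of Theorem A

Let $\alpha$ be the second fundamental form of $f$. We first translate the hypothesis.

**Lemma 2.** *$G_\pm$ is vertically harmonic if and only if*
$$\nabla^\perp_{JX}H=\pm J^\perp\nabla^\perp_XH\quad\text{for all }X\in TM. \tag{1}$$

*Proof.* Put $I=J\oplus(\pm J^\perp)$, and let $\tilde\nabla$ be the connection of $f^*TQ=TM\oplus N$. Among lifts of $f$, the energy is a constant plus a positive multiple of $\int|\tilde\nabla I|^2$. So $G_\pm$ is vertically harmonic exactly when $\operatorname{tr}\tilde\nabla^2I$ is normal to the fibre of $\mathcal Z$ (cf. [W]). The fibre is a conjugacy class in $\mathfrak{so}(4)$. Its tangent space at $I$ is $[\mathfrak{so}(4),I]$, and its normal space consists of the elements commuting with $I$.

Write $\tilde\nabla=D+A$, where $D=\nabla\oplus\nabla^\perp$. Each $A_X$ is skew, exchanges $TM$ and $N$, and satisfies $A_XY=\alpha(X,Y)$. Since $DI=0$, we have $\tilde\nabla_XI=[A_X,I]$. In an orthonormal tangent frame this gives
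$$\operatorname{tr}\tilde\nabla^2I=[B,I]+\sum_j\big[A_{e_j},[A_{e_j},I]\big],\qquad B=\sum_j(D_{e_j}A)_{e_j}.$$
The double brackets are skew and preserve the planes $TM$ and $N$, so they commute with $I$. The tangential part is therefore $[B,I]$. This map is skew and exchanges $TM$ and $N$, so it vanishes if and only if it vanishes on $TM$. By the Codazzi equation, $BX=2\nabla^\perp_XH$. Hence
$$[B,I]X=2\big(\nabla^\perp_{JX}H\mp J^\perp\nabla^\perp_XH\big).\qquad∎$$

**Reduction to second fundamental forms.** Let $\mathcal B$ be the set of all forms $\beta=T^{-1}\tilde\alpha$. Here $\tilde\alpha$ is the second fundamental form of any $\tilde f$ with the same mean curvature as $f$, and $T$ is any parallel isometry with $TH=\tilde H$.

Every $\beta\in\mathcal B$ has trace $2H$ and satisfies the Gauss, Codazzi and Ricci equations in the fixed bundle $(N,\nabla^\perp)$. By the congruence theorem, noncongruent immersions give different forms. So the number of classes, including that of $f$, is at most $\#\mathcal B$.

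**The two Hopf differentials.** Let $N_\pm$ be $N$ regarded as a complex line bundle in which $i$ acts as $\mp J^\perp$. With $\kappa$ the canonical bundle of $M$, put $L_\pm=\kappa^2\otimes N_\pm$. The metrics and $\nabla^\perp$ make $L_\pm$ Hermitian holomorphic line bundles.

Take a local coordinate $z=x+iy$ with metric $\lambda^2|dz|^2$. Set $e_1=\partial_x/\lambda$ and $e_2=\partial_y/\lambda$, and write
$$\beta(e_1,e_1)=H+u,\qquad \beta(e_2,e_2)=H-u,\qquad \beta(e_1,e_2)=v .$$
Extending $\beta$ complex bilinearly with values in $N_\pm$, we obtain a global section of $L_\pm$:
$$\Phi^\pm_\beta=\beta(\partial_z,\partial_z)\,dz^2=\tfrac12\lambda^2\,(u\pm J^\perp v)\,dz^2 .$$
The pair $(\Phi_\beta^+,\Phi_\beta^-)$ determines $u$ and $v$, and hence $\beta$. So, with $S_\pm=\{\Phi^\pm_\beta:\beta\in\mathcal B\}$,
$$\#\mathcal B\le \#S_+\cdot\#S_- . \tag{2}$$

Let $K$ and $K_N$ be the Gaussian and normal curvatures of $f$. The Gauss and Ricci equations read $K-c=|H|^2-|u|^2-|v|^2$ and $K_N=2\langle J^\perp u,v\rangle$. Therefore
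$$|u\pm J^\perp v|^2=|H|^2-K+c\mp K_N. \tag{3}$$
Since $\nabla_{\partial_{\bar z}}\partial_z=0$, the Codazzi equation gives, in $N_\pm$,
$$\nabla^\perp_{\partial_{\bar z}}\big(\beta(\partial_z,\partial_z)\big)=(\nabla^\perp_{\partial_z}\beta)(\partial_{\bar z},\partial_z)=\tfrac12\lambda^2\,\nabla^\perp_{\partial_z}H=\tfrac14\lambda^3\big(\nabla^\perp_{e_1}H\pm J^\perp\nabla^\perp_{e_2}H\big). \tag{4}$$

**The count.** The right-hand sides of (3) and (4) do not involve $\beta$. So all members of $S_\pm$ have the same pointwise norm and the same $\bar\partial$. The right-hand side of (4) vanishes identically exactly when (1) holds, which the hypothesis excludes by Lemma 2. So the members of $S_\pm$ are not holomorphic, and Lemma 1 gives $\#S_\pm\le2$. By (2) there are at most four classes, that is, at most three mates.

Now let $M$ be a sphere. The bundles $N_+$ and $N_-$ have opposite degrees, so
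$$\deg L_++\deg L_-=4\deg\kappa=-8 .$$
One of $L_\pm$ therefore has no nonzero holomorphic section. The corresponding set $S_\pm$ has just one element, because differences of its elements are holomorphic. By (2) there are at most two classes, that is, at most one mate. This proves Theorem A. ∎

## 4. Remarks

**(a) The Lawson–Tribuzy theorem.** In a 3-dimensional space form, the Gauss and Codazzi equations fix the norm and the $\bar\partial$ of the ordinary Hopf differential. That differential is holomorphic only when the mean curvature is constant. So Lemma 1 with $L=\kappa^2$ also proves the theorem of [LT].

**(b) Noncompact surfaces.** The bound of three holds on any connected oriented surface with no nonconstant bounded holomorphic function. This includes the parabolic surfaces noted in [PV]. In Lemma 1 the set $F$ is then closed and discrete, so its complement is connected and $w$ maps it into one half-plane. A Cayley transform of $w$ is bounded, so it extends across $F$ and is constant.

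**(c) Spheres without the hypothesis.** The improvement in [P] also follows. Label the signs so that $\deg L_+<0$; then $\#S_+=1$, and only the case $\#S_-\ge3$ remains. In that case $\deg L_-\ge0$, so $\deg N_+<0$. By Lemma 1 and (4), $H$ is a holomorphic section of $N_+$, so $H=0$.

Now every $\Phi^+_\beta$ is holomorphic, hence zero. The $\Phi^-_\beta$ are holomorphic with equal norms, so they differ by constant unit factors. Each $\beta$ is thus $\alpha$ followed by a constant rotation of $N$, and $f$ has no mate.

## 5. Supplement: proof of Theorem B

We use the spinor representation of surfaces in $\mathbb R^4=\mathbb H$ [K, PP], with a real potential depending on one variable (cf. [T]). The idea of obtaining mates from spinors of equal length is from [KPP]. We verify the formulas directly.

### The construction

Let $U(x)$ be a smooth real function and let $a,b\in\mathbb R$. Take nonzero solutions $\xi,\eta\colon\mathbb R\to\mathbb C^2$ of
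$$\xi'=\begin{pmatrix}a&U\\-U&-a\end{pmatrix}\xi,\qquad \eta'=\begin{pmatrix}b&U\\-U&-b\end{pmatrix}\eta . \tag{5}$$
The quaternion-valued functions $\psi=(\xi_1+j\xi_2)e^{iay}$ and $\varphi=(\eta_1+j\eta_2)e^{iby}$ vanish nowhere and satisfy
$$\psi_x+i\psi_y=-Uj\psi,\qquad \bar\varphi_x-\bar\varphi_y\,i=U\bar\varphi j .$$
It follows that
$$(\bar\varphi j\psi)_x-(\bar\varphi k\psi)_y=0,\qquad (\bar\varphi k\psi)_x+(\bar\varphi j\psi)_y=2U\,\bar\varphi i\psi .$$
So the form
$$\omega=\bar\varphi\,k\,dz\,\psi=\bar\varphi(k\,dx+j\,dy)\psi$$
is closed, and a primitive $f$ is a conformal immersion. Its conformal factor, an adapted orthonormal frame and its mean curvature vector are
$$\lambda=|\xi||\eta|,\qquad (e_1,e_2,e_3,e_4)=\lambda^{-1}\bar\varphi\,(k,j,i,1)\,\psi,\qquad H=\frac U\lambda\,e_3 . \tag{6}$$

Next,
$$\psi_y\psi^{-1}=\frac{a}{|\xi|^2}\Big((|\xi_1|^2-|\xi_2|^2)\,i-2i\,\xi_1\bar\xi_2\,j\Big).$$
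By (5), its $i$-component is $(\log|\xi|)'$. Also $\psi_x\psi^{-1}=-i\psi_y\psi^{-1}-Uj$ has no $i$-component. The analogous formulas hold for $\varphi$. Therefore
$$\langle de_4,e_3\rangle=\langle d\psi\,\psi^{-1}-d\varphi\,\varphi^{-1},i\rangle=\Big(\log\frac{|\xi|}{|\eta|}\Big)'dy, \tag{7}$$
$$\langle f_{xy},H\rangle=-U\langle\psi_y\psi^{-1}+\varphi_y\varphi^{-1},j\rangle=-2U\left(\frac{a\operatorname{Im}(\xi_1\bar\xi_2)}{|\xi|^2}+\frac{b\operatorname{Im}(\eta_1\bar\eta_2)}{|\eta|^2}\right). \tag{8}$$

The systems (5) are real, so we may replace $\xi$ by $\bar\xi$, or $\eta$ by $\bar\eta$. By (6) and (7), this gives an immersion with the same metric and the same mean curvature. The function (8) is a congruence invariant, and we use it to tell these immersions apart.

### A torus with three mates

Take $U=5$, $a=3$, $b=4$, with $\xi(0)=(1,\pm i)$ and $\eta(0)=(1,\pm i)$, the two signs being independent. The matrices in (5) have squares $-16$ and $-9$. So $\xi$ and $\eta$ are $2\pi$-periodic, and
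$$|\xi|^2=2+\tfrac94\sin^24x,\qquad |\eta|^2=2+\tfrac{64}9\sin^23x .$$
Thus $\omega$ is defined on the torus $\mathbb R^2/2\pi\mathbb Z^2$. It changes sign under the translation $y\mapsto y+\pi$, which acts trivially on cohomology, so it is exact.

We obtain four immersions of the torus with the same metric and the same mean curvature. At $x=0$, the invariant (8) takes the four different values $5(\pm3\pm4)$. So the immersions are pairwise noncongruent.

Condition (1), with either sign, would give $|\nabla^\perp_{\partial_x}H|=|\nabla^\perp_{\partial_y}H|$. By (6) and (7) this means $|\xi|'\,|\eta|'=0$, which fails for small $x>0$. So neither Gauss lift is vertically harmonic.

### A sphere with one mate

Take $a=\frac12$, $b=\frac32$ and $U=tU_0$. Here $U_0\ge0$ is smooth, supported in $[-1,1]$, and positive at $0$. Let $\eta$ be the real solution equal to $(e^{3x/2},0)$ for $x\le-1$.

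Writing $\eta=|\eta|(\cos\theta,-\sin\theta)$, we have $\theta'=U-\frac32\sin2\theta$ and $\theta(-1)=0$. So $\theta(1)$ is continuous in $t$, vanishes at $t=0$, and is at least $t\int U_0-3$. Fix $t>0$ with $\theta(1)=\pi/2$. Then $\eta=(0,re^{-3x/2})$ for $x\ge1$, with $r$ real and nonzero.

Take $\xi(0)=(1,\pm i)$. By (5), $\operatorname{Im}(\xi_1\bar\xi_2)$ is a nonzero constant, so $\xi_1$ and $\xi_2$ never vanish. Hence $\psi=pe^{z/2}+qe^{-z/2}j$ for $x\le-1$, with nonzero $p,q\in\mathbb C$. The same holds for $x\ge1$ with nonzero constants $p',q'$.

Since $a\pm b$ are integers, $\omega$ descends to $\mathbb C\setminus\{0\}$ under $\zeta=e^z$. Near the two ends,
$$\omega=k\,d\big(\tfrac12p\zeta^2+q\zeta j\big)\quad(x\le-1),\qquad \omega=ir\,d\big(p'\zeta^{-1}+\tfrac12q'\zeta^{-2}j\big)\quad(x\ge1).$$
So $\omega$ extends smoothly to $\zeta=0,\infty$ and has rank two there. Integrating, we obtain two immersions of $S^2$ with the same metric.

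The parallel isometry $T$ between their normal bundles extends across the two poles. Indeed, in smooth frames near a pole, $T$ is bounded and solves a linear system $dT=\Gamma T$ with smooth coefficients. So it is Lipschitz, extends continuously, and is then smooth by the same system.

At $x=0$, the invariant (8) equals $\pm U(0)/2$, so the two immersions are noncongruent. Finally, (1) would make $H$ a holomorphic section of $N_\mp$. This is impossible, since $H$ vanishes near the poles but not identically. ∎

Congruence here is congruence of maps, as in Theorem A. We do not claim that the images are noncongruent.
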